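\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}

\title[Slope stability along divisors]
{Slope stability of Fano manifolds along divisors via adjoint divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of K.~Fujita on slope stability of Fano
manifolds along divisors. His theorem on ample divisors follows from a single
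identity, which also covers nef and big divisors. His list of the Fano
threefolds that fail to be slope stable along a divisor follows from Mori's
description of extremal contractions, without the classification of Fano
threefolds or of Fano bundles.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n$ and let $D$ be a nonzero
effective divisor on $X$. Slope stability along $D$, in the sense of Ross and
Thomas \cite{RT}, is the part of $K$-stability that is tested by the deformation
to the normal cone of $D$. Fujita \cite{F15} showed that it is decided by the
sign of one number $\xi(D)$, and deduced two theorems: one on ample divisors
and one on threefolds. In this article we give simpler proofs of both.

The first is \cite[Theorem 1.2]{F15}, where $D$ is assumed to be ample.

\begin{thm}[=Theorem \ref{nef} (1)]\label{nef_intro}
Assume that $D$ is nef and big. Then $X$ is slope semistable along $D$. It
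fails to be slope stable along $D$ exactly when $X\simeq\pr^n$ and $D$ is a
hyperplane.
\end{thm}

The proof in \cite{F15} expands $\xi(D)$ in a two-dimensional slice of the nef
cone and estimates each coefficient, using the characterization of $\pr^n$ by
Cho, Miyaoka and Shepherd-Barron. We write $\xi(D)$ as a sum of two terms, which
are nonnegative because $|K_X+(n+1)D|\neq\emptyset$. This nonvanishing is
classical (cf.\ \cite[Proposition 2.10]{LTT}), and we include its short proof.

The second is \cite[Theorem 1.5]{F15}.

\begin{thm}[see Section \ref{three_section}]\label{three}
Let $X$ be a Fano threefold.
\begin{enumerate}
\item
$X$ is slope semistable along every divisor, and fails to be slope stable along
at least one, if and only if $X$ is isomorphic to one of
\begin{gather*}
\pr^3,\quad \pr^1\times\pr^2,\quad
\pr_{\pr^1\times\pr^1}(\sO(0,1)\oplus\sO(1,0)),\\
\pr^1\times\pr^1\times\pr^1,\quad \pr^1\times S_m\ \ (1\leq m\leq 7).
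\end{gather*}
\item
$X$ fails to be slope semistable along some divisor if and only if $X$ is
isomorphic to one of
\begin{gather*}
\Bl_{\rm line}\Q^3,\quad \Bl_{\rm line}\pr^3,\quad
\pr_{\pr^2}(\sO\oplus\sO(1)),\quad \pr_{\pr^2}(\sO\oplus\sO(2)),\\
\pr^1\times\F_1,\quad \pr_{\F_1}(\sO\oplus\sO(e+f)),\quad
\pr_{\pr^1\times\pr^1}(\sO\oplus\sO(1,1)).
\end{gather*}
\end{enumerate}
\end{thm}

The proof in \cite{F15} proceeds by Picard number. It takes the candidates from
the classifications of Mori and Mukai \cite{MM81} and of Szurek and
Wi\'sniewski \cite{SW}, computes their cones of curves and of effective
divisors, and treats products by a separate estimate. The later study of the
stronger notion of divisorial stability in \cite{F16} also relies on
\cite{MM81}. We know of no other proof of Theorem \ref{three}.

Our proof needs none of these steps. After the easy cases are removed, the
adjoint divisor $M:=K_X+2(-K_X-D)$ is nef and
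\[
\xi(D)=(D\cdot K_X^2)-(D\cdot M^2)=4\bigl(D^2\cdot(-K_X-D)\bigr).
\]
If $\xi(D)\leq 0$, this formula forces $X$ to be a $\pr^1$-bundle, and allows us
to replace $D$ by its horizontal component $T$. If $T$ is nef, then $X$ is a
product. Otherwise $T$ is the exceptional divisor of an extremal contraction,
and its normal bundle determines $X$.

Some ingredients are borrowed. The invariant $\xi$ and Proposition
\ref{criterion} are due to Fujita. The use of a $D$-positive extremal ray when
$-K_X-D$ is ample goes back to Maeda \cite{Maeda}, who classified such pairs in
dimension three for simple normal crossing $D$; see also \cite{Fsnc} and
\cite[Proposition 4.5]{F15}. Our division into cases is the usual one in
adjunction theory \cite{BS}. No result of these papers is used in the proofs.

\bigskip

\noindent\textbf{Notation and terminology.}
The ground field is $\mathbb{C}$. Throughout, $X$ is a Fano manifold of dimension
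$n$ and Picard number $\rho_X$, we put $L:=-K_X$, and $D$ is a nonzero effective
divisor on $X$, possibly reducible or nonreduced. The \emph{length} $l(R)$ of an
extremal ray $R\subset\NE(X)$ is the least $L$-degree of a rational curve with
class in $R$. Projective bundles parametrize rank one quotients. We write $\Q^n$
for the smooth quadric, $S_m$ for a del Pezzo surface of degree $m$, and $e$, $f$
for the $(-1)$-curve and a fiber of the ruling of $\F_1$. Statement numbers in
\cite{F15} and \cite{LTT} refer to the arXiv versions.

We use Kawamata--Viehweg vanishing and the cone, contraction and base point free
theorems \cite{KM}. In particular, $\NE(X)$ is spanned by finitely many rational
curves, and every nef divisor on $X$ is the pullback of an ample Cartier divisor
under a morphism with connected fibers onto a normal projective variety. We also
use the theorem of Kobayashi and Ochiai \cite{KO}: if $L\sim rH$ with $H$ an
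ample divisor, then $r\leq n+1$, and $(X,H)$ is $(\pr^n,\sO(1))$ for $r=n+1$ and
$(\Q^n,\sO(1))$ for $r=n$. The only further input is Mori's Theorem \ref{mori}.

\section{Slope stability of Fano manifolds along divisors}

\begin{definition}[\cite{RT}]
Let $\epsilon=\epsilon(D):=\max\{c>0\mid L-cD\text{ is nef}\}$. Define $a_0(x)$
and $a_1(x)$ by
\[
\chi\bigl(X,k(L-xD)\bigr)=a_0(x)k^n+a_1(x)k^{n-1}+\cdots,
\]
and for $0<c\leq\epsilon$ put
\[
\mu(X):=\frac{a_1(0)}{a_0(0)},\qquad
\mu_c(D):=\frac{\int_0^c\bigl(a_1(x)+\frac12a_0'(x)\bigr)dx}{\int_0^ca_0(x)dx}.
\]
Then $X$ is \emph{slope stable} (resp.\ \emph{slope semistable}) \emph{along} $D$
if $\mu_c(D)<\mu(X)$ (resp.\ $\mu_c(D)\leq\mu(X)$) for all $c\in(0,\epsilon]$.
\end{definition}

For a general polarized variety, the definition of stability includes the value
$c=\epsilon$ only when $\epsilon$ is rational and $L-\epsilon D$ is semiample.
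Both conditions hold here, by the cone and base point free theorems.

We set
\[
\xi_c(D):=n\int_0^c(1-x)\bigl(D\cdot(L-xD)^{n-1}\bigr)dx,\qquad
\xi(D):=\xi_\epsilon(D).
\]
Integration by parts gives the expression of \cite[Proposition 1.1]{F15},
\[
\xi(D)=(L^n)+(\epsilon-1)\bigl((L-\epsilon D)^n\bigr)
-\int_0^\epsilon\bigl((L-xD)^n\bigr)dx.
\]

\begin{proposition}[Fujita]\label{criterion}
Slope stability $($resp.\ semistability$)$ of $X$ along $D$ is equivalent to
$\xi(D)>0$ $($resp.\ $\xi(D)\geq 0)$. If $\xi(D)\leq 0$, then $L-D$ is ample.
\end{proposition}

\begin{proof}
By Riemann--Roch,
\[
a_0(x)=\frac{((L-xD)^n)}{n!},\qquad
a_1(x)=\frac{(L\cdot(L-xD)^{n-1})}{2(n-1)!}.
\]
So $\mu(X)=n/2$, and
\[
\frac n2a_0(x)-a_1(x)-\frac12a_0'(x)
=\frac{(1-x)(D\cdot(L-xD)^{n-1})}{2(n-1)!}.
\]
Thus $\mu(X)-\mu_c(D)$ has the sign of $\xi_c(D)$. Since $L-xD$ is ample for
$0\leq x<\epsilon$, the function $c\mapsto\xi_c(D)$ on $[0,\epsilon]$ starts at
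$0$, increases strictly while $c\leq 1$, and decreases strictly afterwards. This
gives the first assertion, and shows that $\xi(D)\leq 0$ implies $\epsilon>1$.
\end{proof}

\begin{lemma}\label{two}
Assume that $n=3$ and that $M:=L-2D$ is nef but not ample. Then
\[
\xi(D)=4\bigl(D^2\cdot(L-D)\bigr)=(D\cdot L^2)-(D\cdot M^2).
\]
\end{lemma}

\begin{proof}
We have $\epsilon=2$. With $A:=L-D$ and $t:=1-x$,
\[
\xi(D)=3\int_{-1}^1t\bigl(D\cdot(A+tD)^2\bigr)dt=4(D^2\cdot A).
\]
The second equality holds since $L=A+D$ and $M=A-D$.
\end{proof}

\section{Slope stability along nef divisors}

Part (1) below is Theorem \ref{nef_intro}. Part (2) is the remaining half of
\cite[Theorem 4.6]{F15}; it is not needed later.

\begin{thm}\label{nef}
Assume that $D$ is nef.
\begin{enumerate}
\item
If $D$ is big, then $\xi(D)\geq 0$, with equality if and only if $X\simeq\pr^n$
and $D$ is a hyperplane.
\item
Put $m_i:=(D^i\cdot(L-\epsilon D)^{n-i})$ for $1\leq i\leq n$. If $m_i=0$
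whenever $i\leq\epsilon-1$ $($resp.\ $i<\epsilon-1)$, then $\xi(D)>0$
$($resp.\ $\xi(D)\geq 0)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The polynomial $\chi(X,K_X+tD)$ has degree $n$, so it is nonzero at some
$t\in\{1,\dots,n+1\}$. By Kawamata--Viehweg vanishing, its value there is
$h^0(X,K_X+tD)$. Adding $(n+1-t)D$, we obtain an effective divisor
$F\sim(n+1)D-L$, possibly zero. Since
\[
\frac{d}{dx}\Bigl(x\bigl((L-xD)^n\bigr)\Bigr)
=\bigl((L-(n+1)xD)\cdot(L-xD)^{n-1}\bigr)
\]
and $(L-(n+1)xD)+F\equiv(n+1)(1-x)D$, we have
\begin{equation}\label{identity}
\frac{n+1}{n}\,\xi(D)=\epsilon\bigl((L-\epsilon D)^n\bigr)
+\int_0^\epsilon\bigl(F\cdot(L-xD)^{n-1}\bigr)dx.
\end{equation}
Both terms are nonnegative, and the second is positive unless $F=0$. If $F=0$,
then $\epsilon=n+1$ and both terms vanish. By \cite{KO}, this happens exactly for
a hyperplane in $\pr^n$.

(2) Expanding the powers of $L-xD=(L-\epsilon D)+(\epsilon-x)D$ gives
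\[
\xi(D)=\sum_{i=1}^n\binom ni\epsilon^i\Bigl(1-\frac{\epsilon}{i+1}\Bigr)m_i.
\]
The $m_i$ are nonnegative, and not all zero since $(D\cdot L^{n-1})>0$. The
assertion follows.
\end{proof}

\begin{remark}
Bigness cannot be dropped in (1); see \cite[Remark 4.8]{F15}.
\end{remark}

\section{Examples}\label{ex_section}

We exhibit a divisor with $\xi=0$ on each threefold in Theorem \ref{three} (1),
and a divisor with $\xi<0$ on each threefold in Theorem \ref{three} (2). The case
of $\pr^3$ is contained in Theorem \ref{nef}.

\subsection{$\pr^1$-bundles over surfaces}

Let $\pi\colon X=\pr_S(\sE)\to S$, where $\sE$ has rank two and $S$ is a smooth
surface. Let $T$ be a tautological divisor and put $c_i:=c_i(\sE)$. We have
$L\sim 2T-\pi^*(K_S+c_1)$, $\pi_*(T^2)=c_1$ and $(T^3)=(c_1^2)-c_2$. Hence
\begin{equation}\label{chern}
\bigl(T^2\cdot(L-T)\bigr)=(-K_S\cdot c_1)-c_2.
\end{equation}
Now let $\sE=\sO_S\oplus\sO_S(N)$ with $-K_S\pm N$ ample, and let $T$ be the
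section with normal bundle $\sO_S(N)$. Then $L-2T$ is nef but not ample, so
$\xi(T)=4(-K_S\cdot N)$ by Lemma \ref{two}. Moreover $(L^3)=6(K_S^2)+2(N^2)$.
This gives the following table.
\[
\begin{array}{c|c|c|c|c}
S & N & X & \xi(T)/4 & (L^3)\\ \hline
\text{del Pezzo} & 0 & \pr^1\times S & 0 & 6(K_S^2)\\
\pr^1\times\pr^1 & (-1,1) & \pr_S(\sO(0,1)\oplus\sO(1,0)) & 0 & 44\\
\pr^1\times\pr^1 & (-1,0) & \pr^1\times\F_1 & -2 & 48\\
\pr^1\times\pr^1 & (-1,-1) & \pr_S(\sO\oplus\sO(1,1)) & -4 & 52\\
\F_1 & -e-f & \pr_S(\sO\oplus\sO(e+f)) & -3 & 50\\
\pr^2 & \sO(-1) & \pr_S(\sO\oplus\sO(1)) & -3 & 56\\
\pr^2 & \sO(-2) & \pr_S(\sO\oplus\sO(2)) & -6 & 62
\end{array}
\]

\subsection{Blowups along lines}\label{lines}

Let $X$ be $\Bl_{\rm line}\pr^3$ or $\Bl_{\rm line}\Q^3$. Let $G$ be the
exceptional divisor and $H$ the pullback of the hyperplane class. The nef cone is
spanned by $H$ and $H-G$; the latter defines the projection from the line.

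For $\pr^3$ we have $L-xG\equiv(3-x)H+(1+x)(H-G)$, and $H$, $H-G$ restrict to the
two rulings of $G\simeq\pr^1\times\pr^1$. Hence
\[
\xi(G)=6\int_0^3(1-x)(3-x)(1+x)\,dx=-\frac{27}{2}.
\]
For $\Q^3$ we have $L-2G\sim 3(H-G)$ and $(G^2\cdot H)=(G^3)=-1$. Hence
$\xi(G)=4(G^2\cdot(3H-2G))=-4$ by Lemma \ref{two}.

\section{Threefold case}\label{three_section}

In this section $n=3$. We recall the types of extremal contractions.

\begin{thm}[{Mori \cite[Theorems 3.3 and 3.5]{Mori}}]\label{mori}
Let $X$ be a Fano threefold with $\rho_X\geq 2$, and let $\phi\colon X\to Y$ be
the contraction of an extremal ray $R$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $Y$ is smooth, $\phi$ blows up a smooth curve, and $l(R)=1$.
\item[(b)] $Y$ is smooth, $\phi$ blows up a point, and $l(R)=2$.
\item[(c)] $\phi$ is birational, $l(R)=1$, and the exceptional locus is a divisor
$G$ mapped to a point. The pair $(G,\sO_G(G))$ is $(\pr^2,\sO(-2))$ or
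$(Q,\sO_Q(-1))$, with $Q\subset\pr^3$ an irreducible quadric.
\item[(d)] $Y$ is a smooth surface, $\phi$ is a conic bundle, and $l(R)\leq 2$.
If $l(R)=2$, then $\phi$ is smooth with fibers $\pr^1$.
\item[(e)] $Y$ is a smooth curve and $l(R)\leq 3$. If $l(R)=3$, then $\phi$ is a
$\pr^2$-bundle.
\end{enumerate}
\end{thm}

We refer to the two lists in Theorem \ref{three} as (1) and (2). Sections
\ref{easy}--\ref{bundle} prove the following.

\begin{proposition}\label{main}
If $\xi(D)\leq 0$, then $X$ is in list $(1)$ or list $(2)$. If $\xi(D)<0$, then
$X$ is in list $(2)$.
\end{proposition}

From now on we assume $\xi(D)\leq 0$. Thus $A:=L-D$ is ample.

\subsection{Reduction to $\epsilon(D)=2$}\label{easy}

If $\rho_X=1$, then $D$ is ample, so $X\simeq\pr^3$ and $\xi(D)=0$ by Theorem
\ref{nef}. Let $\rho_X\geq 2$.

Suppose that $X$ has a ray of length $3$. Since $H^1(X,\sO_X)=0$, we have
$X\simeq\pr_{\pr^1}(\sO\oplus\sO(a)\oplus\sO(b))$ with $0\leq a\leq b$. The
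section given by the quotient $\sO$ has $L$-degree $2-a-b>0$. Hence
\begin{equation}\label{length3}
X\simeq\pr^1\times\pr^2\quad\text{or}\quad X\simeq\Bl_{\rm line}\pr^3.
\end{equation}
(This holds for every Fano threefold with $\rho\geq2$ and a ray of length $3$.)
The second is in list (2). On the first, $D$ is ample or has bidegree $(d,0)$ or
$(0,d)$ with $d\geq 1$. In the last two cases direct integration gives
$\xi(D)=54(1-1/d)$. So $\xi(D)\geq 0$ for every $D$ on $\pr^1\times\pr^2$, as
required.

We may now assume that all rays have length at most $2$. Call an extremal ray $R$
\emph{positive} if $(D\cdot R)>0$. Positive rays exist, since $(D\cdot L^2)>0$.
If $C$ is a rational curve of minimal degree in a positive ray, then
\[
2\geq(L\cdot C)=(A\cdot C)+(D\cdot C),
\]
so $(L\cdot C)=2$ and $(D\cdot C)=1$. Therefore $M:=L-2D$ is zero on the positive
rays and positive on all other rays. In particular Lemma \ref{two} applies.

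If a positive ray has type (e), then $M$ is pulled back from a curve, and
$\xi(D)=(D\cdot L^2)>0$, a contradiction. So every positive ray has type (b) or
(d).

\subsection{Point blowup case}

Suppose that all positive rays have type (b). We show that $\xi(D)>0$, so that
this case does not occur.

The exceptional divisors $E_1,\dots,E_k$ of the positive rays are disjoint,
because a curve in two of them would lie in two rays. A curve of $M$-degree zero
has its class in the sum of the positive rays, so it is negative on some $E_i$
and lies in $E_i$. Hence the morphism $\sigma\colon X\to Y$ defined by $M$ is the
blowup of $k$ points $p_1,\dots,p_k$ on a smooth projective threefold, and
$M\sim\sigma^*M'$ with $M'$ ample.

Put $D':=\sigma_*D$. Since $D$ has degree one on the lines in $E_i$, we have
$D=\sigma^*D'-\sum E_i$. Thus $D'$ passes through every $p_i$, and
\begin{equation}\label{down}
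-K_Y\sim M'+2D',\qquad \xi(D)/4=\bigl(D'^2\cdot(-K_Y-D')\bigr)-k.
\end{equation}
Since $L$ is ample, every irreducible curve $C\subset Y$ satisfies
\begin{equation}\label{curves}
(-K_Y\cdot C)>2\sum_i\mult_{p_i}C.
\end{equation}
As $\NE(Y)=\sigma_*\NE(X)$ is spanned by finitely many curves, $Y$ is Fano. By
\eqref{down}, $Y$ has index at least $3$ if $\rho_Y=1$, and a $D'$-positive ray
has length at least $3$ in any case. By \cite{KO} and \eqref{length3}, there are
four possibilities.

\begin{itemize}
\item
$Y\simeq\pr^1\times\pr^2$. The curve $\pr^1\times\{\rm pt\}$ through $p_1$
violates \eqref{curves}.
\item
$Y\simeq\pr^3$. Then $D'$ is a plane. A line through two of the $p_i$ would
violate \eqref{curves}. So $k=1$ and $\xi(D)/4=3-1>0$.
\item
$Y\simeq\Q^3$. Then $D'$ is a hyperplane section. By \eqref{curves}, no line in
$Y$ contains two of the $p_i$. Any three of them would therefore lie on a smooth
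conic in $Y$, which again violates \eqref{curves}. So $k\leq 2$ and
$\xi(D)/4=4-k>0$.
\item
$Y\simeq\Bl_{\rm line}\pr^3$. Take $H$ and $G$ as in Section \ref{lines}. No
$p_i$ lies on $G$, which is covered by curves of degree one. Then $k=1$, as for
$\pr^3$. Write $D'\sim aH+bG$, where $a\geq 0$. The ampleness of $M'$ gives
$b\geq 0$ and $a+b\leq 1$. Since $p_1\in D'\setminus G$, we get $D'\sim H$. So
$\xi(D)/4=3-1>0$.
\end{itemize}

\subsection{$\pr^1$-bundle case}\label{bundle}

We are left with a positive ray of type (d). It gives a smooth morphism
$\pi\colon X\to S$ whose fibers $\gamma\simeq\pr^1$ satisfy $(D\cdot\gamma)=1$.
Hence
\[
D=T+\pi^*\Gamma,
\]
where $T$ is a prime divisor with $(T\cdot\gamma)=1$ and $\Gamma\geq 0$. We have
$X=\pr_S(\sE)$ with $\sE:=\pi_*\sO_X(T)$. Put $N:=c_1(\sE)$. Then
\[
L\sim 2T-\pi^*(K_S+N),\qquad M\sim\pi^*B,\qquad B:=-K_S-N-2\Gamma,
\]
and $B$ is nef.

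\begin{claim}\label{horizontal}
The divisors $-K_S$ and $N-K_S$ are ample, and
\[
\delta:=\bigl(T^2\cdot(L-T)\bigr)\leq\xi(D)/4\leq 0.
\]
\end{claim}

\begin{proof}
From $\pi_*(T^2)=N$ we get
\[
\pi_*(L^2)\equiv-4K_S,\quad \pi_*(L\cdot T)\equiv N-K_S,\quad
\pi_*(A\cdot T)\equiv-K_S-\Gamma.
\]
(The first is the familiar conic bundle formula.) Each of these classes has an
effective multiple, and is positive on every curve by the projection formula. So
all three are ample by the Nakai--Moishezon criterion.

Applying \eqref{chern} to $\sE$ and to $\sE(\Gamma)$, we find
\[
\xi(D)/4-\delta=\bigl(\Gamma\cdot(-2K_S-N-\Gamma)\bigr)
=(\Gamma\cdot B)+\bigl(\Gamma\cdot(\Gamma-K_S)\bigr).
\]
The first term on the right is nonnegative. If $\Gamma\neq 0$, then the ampleness
of $-K_S-\Gamma$ gives $\chi(S,-\Gamma)=h^0(S,-\Gamma)=0$. By Riemann--Roch,
$(\Gamma\cdot(\Gamma+K_S))=-2$, so the second term is
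$2(-K_S\cdot\Gamma)-2\geq 0$.
\end{proof}

(I) \emph{Assume that $T$ is nef.} Both terms of
$\delta=(T^2\cdot A)+(T^2\cdot\pi^*\Gamma)$ are nonnegative. Hence $\xi(D)=0$ and
$(T^2\cdot A)=0$. The morphism $\psi$ defined by $T$ therefore maps $X$ onto a
smooth curve. Since $(T\cdot\gamma)=1$, it is an isomorphism on every fiber of
$\pi$. So $(\psi,\pi)\colon X\to\pr^1\times S$ is an isomorphism. As $S$ is a del
Pezzo surface, $X$ is in list (1) or (2).

\smallskip

(II) \emph{Assume that $T$ is not nef.} Then $T$ is negative on an extremal ray,
so it is the exceptional divisor of a contraction $\phi\colon X\to Y$ of type
(a), (b) or (c). The morphism $T\to S$ is birational. If $\rho_T=1$, it is finite
and hence an isomorphism; in particular $T$ is not a quadric cone. So $T$ is
smooth with $\rho_T\leq 2$. Thus $T\to S$ is either the blowup $\F_1\to\pr^2$ or
an isomorphism.

Suppose that it is the blowup $\F_1\to\pr^2$. Then $e\subset T$ is a fiber of
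$\pi$, and $\phi$ has type (a) and contracts $f$. Let $h$ be a line in $S$. From
$(L\cdot f)=1$, $(T\cdot f)=-1$ and $(\pi^*h\cdot f)=1$ we get
$L\sim 2T+3\pi^*h$ and $T+\pi^*h\sim\phi^*H$ for a divisor $H$ on $Y$. Then
$\phi^*(-K_Y)\sim L+T\sim 3\phi^*H$, and the center $\phi(e)$ has $H$-degree
$(T\cdot e)=1$. Since $\rho_Y=1$, the divisor $H$ is ample. By \cite{KO},
$X\simeq\Bl_{\rm line}\Q^3$, which is in list (2).

Suppose that $T\simeq S$. Then $T$ is a section with normal bundle $\sO_S(N)$,
there is an exact sequence
\begin{equation}\label{ext}
0\to\sO_S\to\sE\to\sO_S(N)\to 0,
\end{equation}
and $\delta=(-K_S\cdot N)$. By Theorem \ref{mori}, the del Pezzo surface $S$ and
the divisor $N$ are as follows:
\begin{itemize}
\item $S=\pr^2$ and $\deg N\in\{-1,-2\}$;
\item $S=\pr^1\times\pr^1$ and $N$ has bidegree $(-1,b)$, with $-1\leq b\leq 1$;
\item $S=\F_1$ and $N\sim-e+bf$, with $-1\leq b\leq 0$.
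\end{itemize}
Here the lower bounds on $b$ come from the ampleness of $N-K_S$, and the upper
bounds from $\delta\leq 0$. In every case $H^1(S,-N)=0$, so \eqref{ext} splits.
Thus $\pi$ has a section disjoint from $T$, on which $L$ restricts to $-K_S-N$.
This excludes $N\sim-e$, since $((-K_S+e)\cdot e)=0$.

What remains are the last six rows of the table in Section \ref{ex_section}. Five
of them are in list (2). The other, of bidegree $(-1,1)$, is in list (1); it has
$\delta=0$, so $\xi(D)=0$ by Claim \ref{horizontal}. This proves Proposition
\ref{main}. \qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{three}]
By Proposition \ref{main} and Section \ref{ex_section}, $X$ has a divisor with
$\xi<0$ if and only if it is in list (2), and a divisor with $\xi\leq 0$ if and
only if it is in one of the two lists. By Proposition \ref{criterion}, it remains
to see that the lists are disjoint. Every member of list (2) has Picard number at
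most three and an effective divisor that is not nef. The only such member of list
(1) is $\pr_{\pr^1\times\pr^1}(\sO(0,1)\oplus\sO(1,0))$. It has $\rho_X=3$ and
$(L^3)=44$, whereas the members of list (2) with $\rho_X=3$ have
$(L^3)\in\{48,50,52\}$.
\end{proof}

\end{document}
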